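# Two-dimensional compressible current-vortex sheets by Picard iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morando, Secchi, Trebeschi and Yuan proved local existence and uniqueness of current-vortex sheets in two-dimensional ideal compressible magnetohydrodynamics by a Nash–Moser scheme. We prove their theorem, with weaker regularity assumptions, from one energy estimate and Picard iteration.

## 1. Introduction

### 1.1 The problem and the theorem

Let $\Omega=\{x_1>0\}\subset\mathbb R^2$ and $\Gamma=\partial\Omega$. The two plasmas have states $U^\pm=(p,u,B,S)^\pm$: pressure, velocity, magnetic field and entropy. We usually omit $\pm$, and we write $[g]=g^+-g^-$. The density $\rho(p,S)$ is a smooth function, and
$$q=p+\tfrac12|B|^2,\qquad \kappa=\rho_p/\rho,\qquad a=(\rho+\rho_p|B|^2)^{-1/2}.$$

A *straightening* of a front $\varphi(t,x_2)$ is a pair $\Phi^\pm(t,x)$ with $\Phi^\pm|_\Gamma=\varphi$ and $\pm\partial_1\Phi^\pm\ge c>0$. Put
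$$J=\partial_1\Phi,\quad N=(1,-\partial_2\Phi),\quad \nabla^\Phi=\frac NJ\,\partial_1+(0,1)\,\partial_2,\quad \dot g=\partial_tg-\frac{\partial_t\Phi}J\,\partial_1g+u\cdot\nabla^\Phi g .$$
The equations in $\Omega$ are
$$\begin{aligned}&\kappa\dot p+\nabla^\Phi\!\cdot u=0,&&\rho\dot u-B\cdot\nabla^\Phi B+\nabla^\Phi q=0,\\ &\dot B-B\cdot\nabla^\Phi u+B\,\nabla^\Phi\!\cdot u=0,\qquad&&\dot S=0,\end{aligned}\tag{1}$$
and the boundary conditions are
$$\partial_t\varphi=u^\pm\cdot N,\qquad [q]=0\qquad\text{on }\Gamma. \tag{2}$$
The theorem concerns the straightening $\Phi_\varphi^\pm=\pm x_1+\chi(\pm x_1)\varphi$, where $\chi\in C_c^\infty(\mathbb R)$, $\chi=1$ on $[-1,1]$ and $|\chi'|\le\frac12$.

Fix a smooth nondecreasing $\sigma(x_1)$, equal to $x_1$ near $0$ and to $1$ for $x_1\ge1$. Give weight one to $Z_0=\partial_t$, $Z_1=\sigma\partial_1$, $Z_2=\partial_2$, and weight two to $\partial_1$. A *word* $D$ is a product of these four letters, and $\langle D\rangle$ is its total weight. The anisotropic space $H^s_*$ of Chen [2] consists of the $g$ with $Dg\in L^2$ for $\langle D\rangle\le s$. The only nonzero commutator of letters is $[\partial_1,Z_1]=\sigma'\partial_1$, so their order is immaterial.

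Differentiating (1) and $\partial_t\varphi=u^+\cdot N$ in time determines $U_j=\partial_t^jU|_{t=0}$ and $\varphi_j=\partial_t^j\varphi|_{t=0}$ from the initial data. The data are *compatible up to order $n$* if the resulting values of $\partial_t^j[u\cdot N]$ and $\partial_t^j[q]$ on $\Gamma$ vanish for $0\le j\le n$.

Let $\bar U^\pm$ be constant states with $\bar u_1^\pm=\bar B_1^\pm=0$ and $[\bar q]=0$.

**Theorem 1.** *Let $m\ge9$ be an integer. Let $U_0^\pm-\bar U^\pm\in H^{m+3}(\Omega)$ and $\varphi_0\in H^{m+3}(\mathbb R)$ be compatible up to order $m+1$, with $\|\varphi_0\|_{L^\infty}<\frac12$. Suppose that for some $c_0>0$ the data satisfy*
$$\rho\ge c_0,\qquad\rho_p\ge c_0\qquad\text{in }\Omega,\tag{H1}$$
$$\nabla^\Phi\!\cdot B=0\ \text{ in }\Omega,\qquad B\cdot N=0\ \text{ on }\Gamma,\tag{H2}$$
$$a^+|B_2^+|+a^-|B_2^-|-|[u_2]|\ge c_0\qquad\text{on }\Gamma.\tag{H3}$$
*Then for some $T>0$ problem (1)–(2), with $\Phi=\Phi_\varphi$ and these data, has a unique solution with*
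$$(U^\pm-\bar U^\pm,\varphi)\in H^m_*((0,T)\times\Omega)\times H^m((0,T)\times\mathbb R).$$
*Moreover $\varphi\in H^{m+3/2}$, and (H2) holds on $[0,T]$.*

### 1.2 Earlier work and what is new

Morando, Secchi, Trebeschi and Yuan [6, Theorem 3.1] proved this existence and uniqueness statement for $m\ge15$, with data in $H^{m+11.5}$ compatible up to order $m+10$. Theorem 1 contains their theorem. In particular, either magnetic field may vanish or change sign on the front. Their proof uses Nash–Moser iteration, as do the three-dimensional proofs of Chen–Wang [1] and Trakhinin [10]. Linear stability in two dimensions was studied by Wang–Yu [11].

Zhang [13, 14] avoided Nash–Moser iteration and obtained estimates without loss of regularity, in a periodic strip and with $[u_2]\ne0$. He first solves the problem with surface tension and then removes the surface tension by paradifferential estimates. In that setting his regularity assumptions are weaker than ours.

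What is new here is the proof. We take the normal components of the velocity and magnetic field, together with the gradient of $\Phi$, as unknowns, and we freeze the coefficients of the resulting quasilinear system. The frozen system has three properties.

1. Its boundary conditions are linear with constant coefficients. After tangential differentiation, the boundary term in the energy identity is exactly zero.
2. It preserves the condition $B\cdot N=0$.
3. It does not preserve the divergence constraint, but the error is a sum of Jacobians, each with one entry that vanishes on $\Gamma$. This saves one derivative.

These properties give a linear estimate with no loss from either the source or the coefficients. We therefore need no Nash–Moser scheme, tame estimates, modified states, surface tension or paradifferential calculus.

Several ingredients are borrowed. The secondary symmetrizer and the recovery of the front from $B\cdot N=0$ are due to Trakhinin [9]. The choice of multiplier in Lemma 2 is adapted from [6]. Liftings that gain half a derivative were used by Lannes [5], and in [3] for a priori estimates of incompressible sheets. Solving modified equations and recovering the constraints afterwards is familiar from the fixed-wall problem [12]. Everything we need of these ideas is proved below.

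Besides standard facts on Sobolev spaces, we use one classical theorem on smooth linear problems in a fixed domain (Rauch [7], Guès [4], Secchi [8]). Here $H^\infty=\bigcap_sH^s$.

**Theorem A.** *Let $A_0,\dots,A_3$ be square matrices on $(-T_0,T)\times\Omega$, each a constant plus an $H^\infty$ function. Suppose that $A_0,A_1,A_2$ are symmetric, $A_0\ge c>0$, and $A_1|_\Gamma$ is a constant matrix $E$. Let $\mathcal N$ be maximal among the subspaces on which $EW\cdot W\le0$. For each $F\in H^\infty$ vanishing for $t<0$, there is $W\in H^\infty$, vanishing for $t<0$, with*
$$A_0\partial_tW+A_1\partial_1W+A_2\partial_2W+A_3W=F,\qquad W|_\Gamma\in\mathcal N .$$

It is often stated for coefficients that are constant outside a compact set. The form above follows by truncation, since the estimates depend only on $c$ and on $C^k$ bounds for the coefficients.

## 2. Reformulation

**Lemma 2.** *There are smooth functions $\lambda^\pm(U^+,U^-)$ on $\{\rho^\pm>0,\ \rho_p^\pm>0\}$, independent of $u_1^\pm$, such that $|\lambda^\pm|<a^\pm$ everywhere and $[u_2-\lambda B_2]=0$ near the closure $\mathcal K$ of $U_0(\Gamma)$.*

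*Proof.* Work in the variables other than $u_1^\pm$. Near a point of the compact set $\mathcal K$, take
$$\lambda^\pm=\pm\frac{\theta^\pm[u_2]}{\theta^+B_2^++\theta^-B_2^-},$$
where the constants $\theta^\pm$ are the values of $a^\pm\operatorname{sgn}B_2^\pm$ at that point. By (H3), both conditions hold nearby. Off $\mathcal K$, take $\lambda=0$. Both conditions are convex in $\lambda$, so a partition of unity finishes the proof. ∎

Put $w=u-\lambda B$ and $\delta=\nabla^\Phi\!\cdot u-\lambda\nabla^\Phi\!\cdot B$. Let $\mathcal R_p,\mathcal R_u,\mathcal R_B,\mathcal R_S$ be the left sides of (1) with $\nabla^\Phi\!\cdot u$ replaced by $\delta$. Write $\partial=(\partial_0,\partial_1,\partial_2)$ with $\partial_0=\partial_t$, and define
$$v=w\cdot N-\partial_t\Phi,\qquad b=B\cdot N,\qquad h=JB_2,$$
$$V=(q,v,b,u_2,h,S)^\pm,\qquad P=\partial\Phi^\pm,\qquad X=(V,P)\in\mathbb R^{18}.$$
The map $(U,P)\mapsto X$ is a diffeomorphism onto its image: one recovers in turn $B_2$, $B_1$, $p$, $\lambda$ and $u_1$. Let $\bar X$ correspond to $\bar U$ and $\Phi^\pm=\pm x_1$. Our boundary conditions will be
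$$v^\pm=0,\qquad b^\pm=0,\qquad[q]=0\qquad\text{on }\Gamma.\tag{3}$$

**The induction equation.** Put
$$d=\partial_1b+\partial_2h=J\,\nabla^\Phi\!\cdot B,\qquad e=w_2b-B_2v,\qquad\omega=(v/J,\,w_2).$$
For every choice of $\lambda$, including $\lambda=0$,
$$N\cdot\mathcal R_B=\partial_tb+\partial_2e+\omega_1d,\qquad J\mathcal R_{B,2}=\partial_th-\partial_1e+\omega_2d.\tag{4}$$
To check this, let $\tilde e=u_2B_1-u_1B_2=e-B_2\partial_t\Phi$. Then
$$\mathcal R_B=\partial_tB-J^{-1}\partial_t\Phi\,\partial_1B+(\nabla_2^\Phi\tilde e,-\nabla_1^\Phi\tilde e)+w\,\nabla^\Phi\!\cdot B .$$
Now use $N\cdot\partial_tB=\partial_tb+B_2\partial_t\partial_2\Phi$ and $N\cdot\partial_1B=d-J\partial_2B_2$.

**The frozen operator.** By the chain rule, and using (4) for the magnetic rows, write
$$(\mathcal R_p,\ \mathcal R_u,\ N\cdot\mathcal R_B,\ J\mathcal R_{B,2},\ \mathcal R_S)^\pm=\sum_{j=0}^2L_j(X)\partial_jX=:\mathcal L(X)X .$$
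We shall study $F=\mathcal L(\hat X)Y=\sum L_j(\hat X)\partial_jY$. Hats denote functions of $\hat X$. The components of $Y$ keep the names $q,v,b,\dots,P$, and $d=\partial_1b+\partial_2h$. The magnetic rows of $F$ are
$$\begin{gathered}F_b=\partial_tb+e_2+\hat\omega_1d,\qquad F_h=\partial_th-e_1+\hat\omega_2d,\\ e_j=\hat w_2\partial_jb-\hat B_2\partial_jv+\hat K\cdot\partial_jY,\end{gathered}\tag{5}$$
where $K(X)=b\,\nabla_Xw_2-v\,\nabla_XB_2$. Both $K$ and $\omega_1$ vanish when $v=b=0$.

**Lemma 3.** *Suppose that $U$ and $\partial\Phi$ are of class $C^2_b$ and that (H2) holds at $t=0$. Then (1)–(2) is equivalent to $\mathcal L(X)X=0$ with (3). For such solutions, (H2) persists.*

*Proof.* If $\mathcal L(X)X=0$ and (3) holds, then (4) gives $\partial_td+\operatorname{div}(\omega d)=0$, with $\omega_1|_\Gamma=0$. Hence $d=0$, and (1)–(2) follow.

Conversely, assume (1)–(2) and use (4) with $\lambda=0$. The same argument gives $d=0$. On $\Gamma$ we get $\partial_tb+\partial_2(u_2b)=0$, so $b=0$ there. Thus the terms containing $\lambda$ vanish, both in the equations and in (3). ∎

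**Lemma 4 (symmetric form).** *There are smooth matrices $M(X)$, $G(X)$ and $A_j(X)$, with $M$ invertible, $A_j$ symmetric and $A_0>0$, such that*
$$\hat M\,\mathcal L(\hat X)Y=\sum_{j=0}^2\hat A_j(\partial_jV+\hat G\,\partial_jP)\tag{6}$$
*whenever $Y=(V,P)$ and $P^\pm$ are gradients. On each side,*
$$\hat GP=(0,\ P_0+\hat w_2P_2,\ \hat B_2P_2,\ 0,\ -\hat B_2P_1,\ 0).\tag{7}$$
*Where $\hat v^\pm=\hat b^\pm=0$, the matrix $\hat A_1$ equals the constant symmetric matrix $E$ given by $EW\cdot W=2[W^qW^v]$.*

Superscripts label the components of $W\in\mathbb R^{12}$ like those of $V$.

*Proof.* Take a vector $U'=(p',u',B',S')$ and put $q'=p'+B\cdot B'$. Pair $U'$ with Trakhinin's combination
$$\big(\mathcal R_p+\lambda\kappa B\cdot\mathcal R_u,\ \ \mathcal R_u+\lambda\rho(B\mathcal R_p-\mathcal R_B),\ \ \mathcal R_B-\lambda\mathcal R_u,\ \ \mathcal R_S\big).$$
The result is
$$\mathfrak a(U',\dot U)+\mathfrak c(U',B\cdot\nabla^\Phi U)+q'\delta+(u'-\lambda B')\cdot\nabla^\Phi q,$$
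where $\mathfrak a,\mathfrak c$ are the symmetric bilinear forms with
$$\begin{aligned}\mathfrak a(U',U')&=\kappa(p'+\lambda\rho B\cdot u')^2+|B'-\lambda\rho u'|^2+S'^2+\rho|u'|^2-\lambda^2\rho^2\big(|u'|^2+\kappa(B\cdot u')^2\big),\\ \mathfrak c(U',U')&=\lambda\big(\kappa p'^2+\rho|u'|^2+|B'|^2\big)-2u'\cdot B'.\end{aligned}$$
Since $|\lambda|<a$, the form $\mathfrak a$ is positive definite. In particular, the combination is invertible. Multiplying by $|J|$, we obtain a symmetric hyperbolic system for $U^\pm$. The coefficient of $\partial_1U^\pm$ has quadratic form
$$\pm\big((v+\lambda b)\,\mathfrak a(U',U')+b\,\mathfrak c(U',U')+2q'(u'-\lambda B')\cdot N\big).$$

Write $V=\mathcal V(U,P)$ and put $G=-\mathcal V_P$, which is (7). Then $\partial_jU=\mathcal V_U^{-1}(\partial_jV+G\partial_jP)$. Substituting this and multiplying by $\mathcal V_U^{-T}$ gives (6) for $Y=\hat X$. At a point, the value of $X$ and the derivatives $(\partial V,\partial^2\Phi)$ can be prescribed independently. So (6) holds in general.

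Finally, if $b^\pm=0$, then $W=\mathcal V_UU'$ has $W^q=q'$ and $W^v=(u'-\lambda B')\cdot N$. This identifies $E$. ∎

## 3. Calculus

Fix an integer $r\ge10$ and a time $T_0>0$. For $0\le t\le T\le T_0$, let $\Omega_t=(-T_0,t)\times\Omega$ and $\Gamma_t=(-T_0,t)\times\Gamma$. Write $\|\cdot\|_s$ for the norm of $H^s_*(\Omega_t)$. For a constant plus an element of $H^s_*$, we add the modulus of the constant. All constants $C$ below are independent of $t$ and $T$.

Since $H_*^{2k}\subset H^k$, we have $H_*^4\subset C_b$, $H^6_*\subset C_b^1$ and $H_*^8\subset C_b^2$. Call $\mathcal T=\sum_{j=0}^2\beta_j\partial_j$ *tangential* if $\beta_1|_\Gamma=0$.

**Lemma 5.** *In (a) and (b), let $k\le\min(i,j)$ and $\max(i,j)\ge8$.*

(a) $\|fg\|_k\le C\|f\|_i\|g\|_j$.

(b) *If $f|_\Gamma=0$, then $\|f\,\partial_1g\|_k\le C\|f\|_i\|g\|_{j+1}$. In particular,*
$$\|\partial_1(fg)\|_{r-1}\le C\big(\|f\|_r+\|\partial_1f\|_{r-1}\big)\|g\|_r .\tag{8}$$

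(c) *If $\psi$ is smooth near a compact set containing the range of $g$, then $\|\psi(g)\|_r$ is bounded in terms of $\|g\|_r$.*

(d) *Let $\beta$ and the coefficients of a tangential operator $\mathcal T$ be bounded in $\|\cdot\|_r$. For $1\le k\le r$ and $\langle D\rangle\le k$,*
$$\|[D,\beta]g\|_0\le C\|g\|_{k-1},\qquad\|\mathcal Tg\|_{k-1}+\|[D,\mathcal T]g\|_0\le C\|g\|_k .$$

*Proof.* (a) Consider a Leibniz term $D'f\,D''g$ with $\langle D'\rangle+\langle D''\rangle\le k\le i+j-8$. Either $\langle D'\rangle\le i-4$ or $\langle D''\rangle\le j-4$. So one factor is in $L^\infty$ and the other is in $L^2$.

(b) In a term $D'f\,D''\partial_1g$, either $\langle D'\rangle\le i-4$ or $\langle D''\partial_1\rangle\le(j+1)-4$. The same argument therefore applies unless $\langle D''\rangle=k=j$. In that case $D'f=f$ and $i\ge8$. We then use $|f|\le C\sigma\|f\|_6$ and $\|\sigma D''\partial_1g\|_0\le C\|g\|_{j+1}$.

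(c) In each term of the chain rule, all derivatives of $g$ but one have weight at most $r/2\le r-4$.

(d) The bound for $\mathcal Tg$ follows from (a) and (b). Next, $[D,\mathcal T]$ is the sum of $D'[\ell,\mathcal T]D''$ over all factorizations $D=D'\ell D''$ with $\ell$ a letter. If $\ell=Z_j$, then $[\ell,\mathcal T]$ is tangential with coefficients in $H_*^{r-1}$, so it costs weight one. If $\ell=\partial_1$, it is a first-order operator with coefficients in $H_*^{r-2}$, so it costs weight two. The commutator $[D,\beta]$ is expanded in the same way. ∎

**A causal lifting.** Fix $\eta\in C_c^\infty(\mathbb R^2)$ with integral one, supported in $\{z_0>0\}$. For $\phi(t,x_2)$ vanishing for $t<0$, put
$$\mathcal E\phi(t,x)=\chi(x_1)\iint\phi(t-x_1z_0,\ x_2-x_1z_2)\,\eta(z_0,z_2)\,dz_0\,dz_2 .$$
Then $\mathcal E\phi|_\Gamma=\phi$, and $\mathcal E\phi(t)$ depends only on the values of $\phi$ up to time $t$. For integers $s\ge0$,
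$$\|\mathcal E\phi\|_{H^{s+1}(\Omega_t)}\le C\|\phi\|_{H^{s+1/2}(\Gamma_t)}.\tag{9}$$
Indeed, extend $\phi$ beyond time $t$. In the variables $(t,x_2)$, the operator $\mathcal E$ is the Fourier multiplier $\chi(x_1)\widehat\eta(x_1\xi)$. The estimate follows from
$$\int_0^\infty\big|\partial_1^j\big(\chi(x_1)\widehat\eta(x_1\xi)\big)\big|^2dx_1\le C(1+|\xi|)^{2j-1}.$$

## 4. The linear problem

Let $X_0(x)$ be the initial value of $X$ determined by the data. By (H1), (H3) and Lemma 2, we can fix $\epsilon>0$ with two properties. First, the $\epsilon$-neighbourhood of $X_0(\Omega)$ is relatively compact in the domain of the coefficients. Second, on the $\epsilon$-neighbourhood of $X_0(\Gamma)$,
$$w_2^+=w_2^-,\qquad(B_2^+)^2+(B_2^-)^2\ge\epsilon.\tag{10}$$

We use the following terms for functions on $\Omega_T$.

- $\hat X$ is *admissible* if $|\hat X-X_0|<\epsilon$ everywhere and $\hat v^\pm=\hat b^\pm=0$ on $\Gamma$.
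- $Y=(V,P)$ is an *increment* if it satisfies (3), $P^+=P^-=\partial\mathcal E\phi$, and $V$ and $\phi$ vanish for $t<0$.
- $F$ is a *source* if it vanishes for $t<0$ and $F_b^\pm=0$ on $\Gamma$.

The norms are
$$\|Y\|_{\mathcal X^s_t}=\|Y\|_s+\|\partial_1(q,v,b,P)\|_{s-1},\qquad\|F\|_{\mathcal F^s_t}=\|F\|_s+\|\partial_1F_b\|_{s-1},$$
with the second terms omitted when $s=0$.

For admissible $\hat X$, the operator $\partial_w=\partial_t+\hat w_2\partial_2$ on $\Gamma$ is the same for both sides, and (5) gives
$$(\mathcal L(\hat X)Y)_b=\partial_wb-\hat B_2\partial_2v\qquad\text{on }\Gamma.\tag{11}$$

### 4.1 The energy estimate

**Proposition 6.** *Let $\hat X$ be admissible with $\|\hat X-\bar X\|_{\mathcal X^r_T}\le R$, and let $1\le s\le r$. If $Y\in H^{s+1}(\Omega_T)$ is an increment and $F=\mathcal L(\hat X)Y$, then*
$$\|Y\|^2_{\mathcal X_t^s}\le C(R)\int_0^t\|F\|^2_{\mathcal F^s_\tau}\,d\tau\qquad(0\le t\le T).$$

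*Proof.* Put $I(t)=\|Y\|_{\mathcal X^s_t}^2+\|F\|_{\mathcal F^s_t}^2$. By Lemma 4,
$$\mathcal A:=\sum_j\hat A_j\partial_j=E\partial_1+\mathcal T,$$
with $\mathcal T$ symmetric and tangential. For $\langle D\rangle\le s$, define
$$W_D=DV+\hat G\,DP .$$
We shall use that, for $g$ vanishing in the past,
$$\|g(t)\|_{L^2(\Omega)}^2\le\|g\|_0^2+\|\partial_tg\|_0^2.\tag{12}$$

*Step 1: the equation for $W_D$.* Applying $D$ to (6) gives
$$\mathcal AW_D=D(\hat MF)-[D,\partial_1]EV-[D,\mathcal T]V-\sum_j[D,\hat A_j\hat G\partial_j]P+\sum_j\hat A_j(\partial_j\hat G)DP .$$
Let $\langle D\rangle\le k\le s$. The commutator $[D,\partial_1]$ is a combination of operators $D'\partial_1$ with $\langle D'\rangle\le k-1$. Also, $EV$ contains only $q$ and $v$. So Lemma 5 gives
$$\|\mathcal AW_D\|_0\le C\big(\|Y\|_{\mathcal X_t^k}+\|F\|_k\big).\tag{13}$$

*Step 2: the bound $\|W_D(t)\|^2_{L^2(\Omega)}\le CI(t)$.* First suppose that $D$ does not contain the letter $\partial_1$. If it contains $Z_1$, then $W_D=0$ on $\Gamma$. Otherwise $D=\partial_t^i\partial_2^j$, and (3) and (7) give
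$$[W_D^q]=0,\qquad W_D^{v,\pm}=\partial_wD\phi,\qquad W_D^{b,\pm}=\hat B_2^\pm\partial_2D\phi\qquad\text{on }\Gamma.\tag{14}$$
In both cases $EW_D\cdot W_D=0$ on $\Gamma$. Integrating $W_D\cdot\mathcal AW_D$ by parts over $\Omega_t$ and using (13) proves the bound.

Now suppose that $D$ contains $\partial_1$. Write $W_D=W'+W''$, where $W'$ consists of the $q$ and $v$ components. Then $\|W'\|_1\le C\|\partial_1(q,v,P)\|_{s-1}$, so (12) bounds $W'(t)$. Since $EW''=0$,
$$W''\cdot\mathcal TW''=W''\cdot(\mathcal AW_D-\mathcal TW').$$
Integration by parts produces no term on $\Gamma$, and it bounds $W''(t)$.

*Step 3: the divergence.* Write $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. Taking the divergence of (5) gives
$$\partial_td+\hat\omega\cdot\nabla d=\partial_1F_b+\partial_2F_h-d\operatorname{div}\hat\omega+\{b,\hat w_2\}-\{v,\hat B_2\}-\sum_l\{\hat K_l,Y_l\}.\tag{15}$$
By (8), $\partial_1\hat K$ and $\partial_1\hat\omega_1$ are bounded in $H_*^{r-1}$. The first entry of each bracket vanishes on $\Gamma$, and so does its $x_2$ derivative. Hence Lemma 5(a),(b) gives
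$$\begin{aligned}\|\{b,\hat w_2\}\|_{s-1}&\le C\big(\|\partial_1b\|_{s-1}+\|\partial_2b\|_{s-1}\big)\|\hat w_2\|_r,\\ \|\{\hat K_l,Y_l\}\|_{s-1}&\le C\big(\|\partial_1\hat K\|_{r-1}+\|\partial_2\hat K\|_{r-1}\big)\|Y\|_s .\end{aligned}$$
The bracket $\{v,\hat B_2\}$ is estimated like the first. Thus $d$ and the right side of (15) are bounded by $CI(t)^{1/2}$ in $H_*^{s-1}$.

The operator $\partial_t+\hat\omega\cdot\nabla$ is tangential. Its energy estimate and Lemma 5(d) give
$$\|Dd(t)\|^2_{L^2(\Omega)}\le CI(t)\qquad(\langle D\rangle\le s-1).$$

*Step 4: recovering $Y$.* Put
$$Q=\sum_{\langle D\rangle\le s}\|W_D\|_0+\|d\|_{s-1}+\|Y\|_{\mathcal X_t^{s-1}}+\|F\|_{s-1}.$$
Steps 2 and 3 and (12) show that $Q^2\le C\int_0^tI(\tau)\,d\tau$. By Gronwall's lemma, it remains to prove $\|Y\|_{\mathcal X_t^s}\le CQ$.

Let $D=\partial_t^i\partial_2^j$ with $i+j\le s-1$. From $Z_lW_D=W_{Z_lD}+(Z_l\hat G)DP$ we get $\|W_D\|_1\le CQ$. Moreover,
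$$E\partial_1W_D=\mathcal AW_D-\mathcal TW_D,\qquad\partial_1W_D^b=Dd-\partial_2W_D^h+\{\hat B_2,D\mathcal E\phi\},$$
where the second identity follows from (7). Using (13) with $k=s-1$, we conclude that $W_D^v$ and $W_D^b$ are bounded by $CQ$ in the ordinary space $H^1(\Omega_t)$.

Their traces are therefore bounded by $CQ$ in $H^{1/2}(\Gamma_t)$. By (10) and (14), $\partial_2D\phi$ and $\partial_tD\phi$ are combinations of these traces with bounded Lipschitz coefficients. Since $\phi$ vanishes in the past,
$$\|\phi\|_{H^{s+1/2}(\Gamma_t)}\le CQ .$$
Now (9) gives $\|P\|_{H^s(\Omega_t)}\le CQ$, and the definition of the $W_D$ gives $\|V\|_s\le CQ$. Finally, the identities
$$E\partial_1V=\hat MF-\mathcal TV-\sum_j\hat A_j\hat G\partial_jP,\qquad\partial_1b=d-\partial_2h$$
give $\|\partial_1(q,v,b)\|_{s-1}\le CQ$. ∎

### 4.2 Solvability

**Proposition 7.** *Let $\hat X\in\bar X+H^\infty(\Omega_T)$ be admissible. For every source $F\in H^\infty(\Omega_T)$, there is an increment $Y\in H^\infty(\Omega_T)$ with $\mathcal L(\hat X)Y=F$.*

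*Proof.* We change $\mathcal L(\hat X)$ by a term of order zero so that Theorem A applies, and then remove that term by iteration.

Let $Y=(V,\partial\mathcal E\phi)$ have $v|_\Gamma=0$, and put $W=V+\hat GP$. By (6), $\hat M^{-1}\mathcal AW=\mathcal L(\hat X)(W,0)$. By (7) and (11), its $b$ rows on $\Gamma$ are
$$\partial_w(b+\hat B_2\partial_2\phi)-\hat B_2\partial_2\partial_w\phi=\partial_wb+\gamma\,\partial_2\phi,\qquad\gamma^\pm=\partial_w\hat B_2^\pm-\hat B_2^\pm\partial_2\hat w_2 .$$
With all coefficients evaluated at $x_1=0$, define
$$\mu(b)=\frac{\hat B_2^+b^++\hat B_2^-b^-}{(\hat B_2^+)^2+(\hat B_2^-)^2}.$$
Then $\mu(W^b)=\mu(b)+\partial_2\phi$ on $\Gamma$. Let $\mathcal L'Y$ be $\hat M^{-1}\mathcal AW$ with $\chi(x_1)\gamma^\pm\mu(W^b)$ subtracted from the $b^\pm$ rows. Thus
$$(\mathcal L'Y)_b=\partial_wb-\gamma\,\mu(b)\qquad\text{on }\Gamma.\tag{16}$$

The difference $\mathcal C=\mathcal L'-\mathcal L(\hat X)$ is multiplication by a smooth matrix that acts only on $b$ and $P$. Hence $\|\mathcal CY\|_{\mathcal F_t^s}\le C_s\|Y\|_{\mathcal X^s_t}$ for all $s$. By (11) and (16), $\mathcal C$ maps increments to sources.

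The equation $\mathcal L'Y=F$ involves only $W$. Solve it by Theorem A with $\mathcal N=\{[W^q]=[W^v]=0\}$. This subspace qualifies because $EW\cdot W$ vanishes on it and its codimension, two, is the number of positive eigenvalues of $E$. Next solve $\partial_w\phi=W^v|_\Gamma$ with $\phi=0$ in the past, and put $V=W-\hat G\,\partial\mathcal E\phi$. Then $v^\pm=[q]=0$ on $\Gamma$. Since $F_b|_\Gamma=0$, (16) is a homogeneous transport system for $b^\pm|_\Gamma$, so $b^\pm|_\Gamma=0$. Thus $Y$ is an $H^\infty$ increment.

We may therefore define increments by $Y_0=0$ and $\mathcal L'Y_{n+1}=F+\mathcal CY_n$. The differences $\Delta_n=Y_{n+1}-Y_n$ satisfy $\mathcal L(\hat X)\Delta_n=\mathcal C(\Delta_{n-1}-\Delta_n)$. Proposition 6, with $r$ as large as needed, and Gronwall's lemma give
$$\|\Delta_n\|^2_{\mathcal X^s_t}\le C_s\int_0^t\|\Delta_{n-1}\|^2_{\mathcal X^s_\tau}\,d\tau .$$
So $\|\Delta_n\|^2_{\mathcal X_T^s}=O\big((C_sT)^n/n!\big)$ for every $s$, and $Y_n$ converges in $H^\infty$ to a solution. ∎

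### 4.3 Dependence on the coefficients

**Lemma 8.** *Let $X,X'$ be admissible, and let $\tilde X$ have $\tilde v=\tilde b=0$ on $\Gamma$. Then*
$$\|(\mathcal L(X)-\mathcal L(X'))\tilde X\|_{\mathcal F^1_t}\le C\|X-X'\|_{\mathcal X^1_t},$$
*where $C$ depends only on the $C_b^2$ norms of the three functions.*

*Proof.* Call the difference $F$. The mean value theorem bounds $\|F\|_1$. Write the $b$ rows of $\mathcal L(X)\tilde X$ as $\Xi(X,\partial\tilde X)$. Then
$$\partial_1F_b=\nabla_X\Xi(X,\partial\tilde X)\cdot\partial_1(X-X')+O(|X-X'|).$$
By (5), the derivatives of $\Xi$ with respect to components of $X$ other than $v^\pm,b^\pm$ vanish on $\Gamma$. They are therefore $O(\sigma)$, which turns $\partial_1$ into $Z_1$ on those components. ∎

## 5. Proof of Theorem 1

Take $r=m+1$. The data lie in $H^{r+2}$ and are compatible up to order $r$.

### 5.1 Absorbing the initial data

The usual product estimates give $U_j,\varphi_j\in H^{r+2-j}$ for $1\le j\le r+1$. Choose $U^a\in\bar U+H^{r+2}$ and $\varphi^a\in H^{r+2}$ with time derivatives $U_j,\varphi_j$ at $t=0$ for $0\le j\le r+1$. Put $\Phi^a=\Phi_{\varphi^a}$. For small $|t|$, the pair $(U^a,\Phi^a)$ defines a state $\tilde X\in\bar X+H^{r+1}$.

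Write $g=O(t^j)$ to mean that $\partial_t^ig|_{t=0}=0$ for $i<j$. The pair $(U^a,\Phi^a)$ satisfies (1) up to $O(t^r)$. By compatibility, it satisfies (2) up to $O(t^{r+1})$. So (4) with $\lambda=0$ gives
$$\partial_td+\operatorname{div}(\omega d)=O(t^r)\ \text{ in }\Omega,\qquad\partial_tb+\partial_2(u_2b)=O(t^r)\ \text{ on }\Gamma.$$
By (H2) and induction, $d$ and $b|_\Gamma$ are $O(t^{r+1})$. Returning to the $\lambda$ of Lemma 2, we find that $\mathcal L(\tilde X)\tilde X=O(t^r)$ and that the traces of $v^\pm,b^\pm,[q]$ are $O(t^{r+1})$.

*Remark.* In [6], the $\varphi_j$ are computed with $\partial_2\varphi$ replaced by $\sum_\pm B_1^\pm B_2^\pm/\sum_\pm(B_2^\pm)^2$. The two expressions differ by a combination of $b^\pm|_\Gamma$. If $b|_\Gamma=O(t^{j+1})$, they give the same $\varphi_{j+1}$, and compatibility up to order $j$ then gives $b|_\Gamma=O(t^{j+2})$ as above. So the two notions of compatibility agree.

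The traces of $v^\pm,b^\pm,[q]$ belong to $H^{r+1}$, because they are smooth functions of $U^a|_\Gamma$ and $\partial\varphi^a$. Subtract $\chi(x_1)$ times these traces from the components $v^\pm,b^\pm,q^+$ of $\tilde X$. The result $X^a\in\bar X+H^{r+1}$ satisfies (3) exactly, with
$$X^a|_{t=0}=X_0,\qquad\mathcal L(X^a)X^a=O(t^r).$$

Fix $T_0$ so that $|X^a-X_0|\le\epsilon/4$ for $|t|\le T_0$. Then
$$f=-\mathbf 1_{\{t>0\}}\,\mathcal L(X^a)X^a$$
belongs to $H^r(\Omega_{T_0})$, and it is a source by (11).

To keep all iterates smooth, choose admissible $X_n^a\in\bar X+H^\infty$ and sources $f_n\in H^\infty$ with
$$\|X_n^a-X^a\|_{H^{r+1}}+\|f_n-f\|_{H^r}\le2^{-n},\qquad|X_n^a-X^a|\le\epsilon/4 .$$
For this, mollify and then subtract liftings of the small unwanted traces. For $f$, use a mollifier supported in $t>0$ and the lifting $\mathcal E$.

### 5.2 The iteration

Let $Y_0=0$ and $X_n=X_n^a+Y_n$. Define the increment $Y_{n+1}\in H^\infty(\Omega_T)$ by
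$$\mathcal L(X_n)(X_n^a+Y_{n+1})=g_n:=\mathcal L(X_n^a)X_n^a+f_n .\tag{17}$$

*Boundedness.* Fix $\epsilon'>0$ such that $\|Y\|_{\mathcal X^r_T}\le\epsilon'$ implies $|Y|\le\epsilon/4$. Suppose that $\|Y_n\|_{\mathcal X_T^r}\le\epsilon'$. Then $X_n$ is admissible, and
$$F_n=g_n-\mathcal L(X_n)X_n^a$$
is a source. So Proposition 7 provides $Y_{n+1}$.

We claim that $\|F_n\|_{\mathcal F_T^r}\le C$. Let $\hat X$ be $X_n$ or $X_n^a$. Lemma 5 bounds $\|\mathcal L(\hat X)X_n^a\|_r$. In the $b$ rows (5), every product contains one of the factors $\partial_2b_n^a$, $\partial_2v_n^a$, $\hat K$, $\hat\omega_1$. Each of these vanishes on $\Gamma$ and has its $\partial_1$ derivative bounded in $H_*^{r-1}$. So (8) proves the claim.

Proposition 6 with $s=r$ now gives $\|Y_{n+1}\|_{\mathcal X_T^r}\le C\sqrt T$. This is at most $\epsilon'$ for a small $T$ independent of $n$.

*Convergence.* Subtracting consecutive equations (17) gives
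$$\begin{aligned}\mathcal L(X_n)(Y_{n+1}-Y_n)={}&\big(\mathcal L(X_{n-1})-\mathcal L(X_n)\big)(X_{n-1}^a+Y_n)\\&+g_n-g_{n-1}-\mathcal L(X_n)(X_n^a-X_{n-1}^a).\end{aligned}$$
The second line is $O(2^{-n})$ in $H^1$. Proposition 6 with $s=1$ and Lemma 8 give
$$\|Y_{n+1}-Y_n\|_{\mathcal X_T^1}\le C\sqrt T\,\big(\|Y_n-Y_{n-1}\|_{\mathcal X_T^1}+2^{-n}\big).$$
Hence $Y_n$ converges in $\mathcal X_T^1$ when $T$ is small. The sequence is bounded in $\mathcal X_T^r\subset H^5$, so it also converges in $H^4$. By Step 4 of Proposition 6, the functions $\phi_n$ are bounded in $H^{r+1/2}(\Gamma_T)$. The limit is thus an increment $Y\in\mathcal X^r_T$ with $\phi\in H^{r+1/2}(\Gamma_T)$.

The state $X=X^a+Y$ satisfies (3) and $|X-X_0|\le3\epsilon/4$. Passing to the limit in (17) gives $\mathcal L(X)X=0$ for $t>0$. By Lemma 3, it yields a solution of (1)–(2) and (H2) with the given data, where
$$U-\bar U\in H_*^r,\qquad\varphi=\varphi^a+\phi\in H^{r+1/2},\qquad\Phi^\pm=\Phi^{a,\pm}+\mathcal E\phi .$$

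### 5.3 Returning to the straightening $\Phi_\varphi$

Decrease $T$ so that $|\varphi|\le1$ for $|t|\le T$, having taken $T_0$ small enough that $|\varphi^a|\le1$. Then $\Phi_\varphi$ is a straightening. On each side, define $\Lambda(t,x)=(t,\Theta(t,x),x_2)$ by $\Phi\circ\Lambda=\Phi_\varphi$.

Sobolev diffeomorphisms are stable under inversion and composition, so $\Theta-x_1\in H^r$. Also $\partial_1\Theta\ge c>0$, $\Theta|_\Gamma=0$, and $\Lambda$ is the identity for $t\le0$. Thus $U\circ\Lambda$ solves (1)–(2) for $\Phi_\varphi$, with the same data.

The chain rule reads
$$\partial_1(g\circ\Lambda)=\partial_1\Theta\,(\partial_1g)\circ\Lambda,\qquad Z_1(g\circ\Lambda)=\frac{Z_1\Theta}{\sigma(\Theta)}\,(Z_1g)\circ\Lambda,$$
$$Z_j(g\circ\Lambda)=(Z_jg)\circ\Lambda+\frac{Z_j\Theta}{\sigma(\Theta)}\,(Z_1g)\circ\Lambda\qquad(j=0,2).$$
By Hardy's inequality, division by $\sigma(x_1)$ maps $H^k$ functions with zero trace into $H^{k-1}$. Apply this to $\partial_t\Theta$, $\partial_2\Theta$ and $\sigma(\Theta)-\sigma(x_1)$, and note that $\sigma(\Theta)\ge c\,\sigma(x_1)$. It follows that every coefficient above is a constant plus an $H^{r-2}$ function.

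Since $r-2\ge8$, Lemma 5(a) and induction on $k$ give $\|g\circ\Lambda\|_k\le C\|g\|_k$ for $k\le r-1=m$. Hence $U\circ\Lambda-\bar U\in H_*^m$. This proves existence.

### 5.4 Uniqueness

Let $(U',\varphi')$ be another solution in the class of the theorem, with the same data. Extend it to $t<0$ by the functions $(U\circ\Lambda,\varphi)$ just constructed. The equations determine the time derivatives at $t=0$, so the extension satisfies $U'-\bar U\in H^4(\Omega_T)$ and $\varphi'\in H^5(\Gamma_T)$.

Let $t_0\ge0$ be the largest time up to which the two solutions agree, and suppose that $t_0<T$. Put $\Phi'=\Phi+\mathcal E(\varphi'-\varphi)$. By causality, $\Phi'=\Phi$ for $t\le t_0$. By uniform continuity, $\Phi'$ is a straightening of $\varphi'$ up to some time $t_1>t_0$.

Transfer $U'$ from $\Phi_{\varphi'}$ to $\Phi'$. This change of variables is of class $H^5$, so it gives a state $X'\in\bar X+H^4\subset C_b^2$ that equals $X$ for $t\le t_0$. After decreasing $t_1$, the state $X'$ is admissible on $\Omega_{t_1}$. Indeed, it stays within $\epsilon$ of $X_0$, and by Lemma 3 it satisfies (3). The same lemma gives $\mathcal L(X')X'=0$ for $t>0$.

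So $X'-X$ is an increment, and
$$\mathcal L(X)(X'-X)=\big(\mathcal L(X)-\mathcal L(X')\big)X'.$$
Proposition 6 with $s=1$, Lemma 8 and Gronwall's lemma give $X'=X$ on $\Omega_{t_1}$. This contradicts the choice of $t_0$ and proves Theorem 1. ∎

## References

1. G.-Q. Chen, Y.-G. Wang, Existence and stability of compressible current-vortex sheets in three-dimensional magnetohydrodynamics, *Arch. Ration. Mech. Anal.* 187 (2008), 369–408.
2. S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary, *Front. Math. China* 2 (2007), 87–102 (Chinese original, 1982).
3. J.-F. Coulombel, A. Morando, P. Secchi, P. Trebeschi, A priori estimates for 3D incompressible current-vortex sheets, *Comm. Math. Phys.* 311 (2012), 247–275.
4. O. Guès, Problème mixte hyperbolique quasi-linéaire caractéristique, *Comm. Partial Differential Equations* 15 (1990), 595–645.
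5. D. Lannes, Well-posedness of the water-waves equations, *J. Amer. Math. Soc.* 18 (2005), 605–654.
6. A. Morando, P. Secchi, P. Trebeschi, D. Yuan, Nonlinear stability and existence of two-dimensional compressible current-vortex sheets, *Arch. Ration. Mech. Anal.* 247 (2023); arXiv:2305.02784.
7. J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, *Trans. Amer. Math. Soc.* 291 (1985), 167–187.
8. P. Secchi, The initial-boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity, *Differential Integral Equations* 9 (1996), 671–700.
9. Y. Trakhinin, Existence of compressible current-vortex sheets: variable coefficients linear analysis, *Arch. Ration. Mech. Anal.* 177 (2005), 331–366.
10. Y. Trakhinin, The existence of current-vortex sheets in ideal compressible magnetohydrodynamics, *Arch. Ration. Mech. Anal.* 191 (2009), 245–310.
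11. Y.-G. Wang, F. Yu, Stabilization effect of magnetic fields on two-dimensional compressible current-vortex sheets, *Arch. Ration. Mech. Anal.* 208 (2013), 341–389.
12. T. Yanagisawa, A. Matsumura, The fixed boundary value problems for the equations of ideal magnetohydrodynamics with a perfectly conducting wall condition, *Comm. Math. Phys.* 136 (1991), 119–140.
13. J. Zhang, Well-posedness and incompressible limit of current-vortex sheets with surface tension in compressible ideal MHD, arXiv:2312.11254.
14. J. Zhang, On the incompressible limit of current-vortex sheets with or without surface tension, arXiv:2405.00421.
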